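# ON THE NIKULIN–SUJATHA FORMULA FOR REAL ENRIQUES SURFACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikulin and Sujatha related the 2-torsion of the Brauer group of a real Enriques surface $Y$ to the numbers of orientable and non-orientable components of $Y(\mathbf R)$. We prove their formula, in its sharp form, by linear algebra in the mod 2 cohomology of the covering $K3$-surface. The theory of lattice involutions with a condition on a sublattice is not needed. The bounds $s\le6$ and $s_{nor}\le4$ follow.

## §0. Introduction

Let $Y$ be a real Enriques surface and $\theta$ the complex conjugation of $Y(\mathbf C)$. Suppose that $Y(\mathbf R)$ has $s_{or}$ orientable and $s_{nor}$ non-orientable components, and put $s=s_{or}+s_{nor}$. All dimensions are over $\mathbf Z/2$. Nikulin and Sujatha [N-S] introduced the number
$$b(Y)=\dim H^2(Y(\mathbf C);\mathbf Z/2)^\theta-\dim(\operatorname{Pic}Y_{\mathbf C})^\theta/2(\operatorname{Pic}Y_{\mathbf C})^\theta+1 .$$
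If $Y(\mathbf R)\neq\emptyset$, then $\dim{}_2Br(Y)$ is $b(Y)$ or $b(Y)+1$. Their main theorem computes $b(Y)$ from the universal covering $\pi:X\to Y(\mathbf C)$. The purpose of this paper is to give a short proof of it.

Let $\tau$ be the deck transformation of the $K3$-surface $X$. The two lifts $\sigma$ and $\tau\sigma$ of $\theta$ are involutions (see Sect. 1.2). Put
$$L=H^2(X;\mathbf Z),\qquad E=H^2(Y(\mathbf C);\mathbf Z)/\mathrm{Tor},\qquad M=H^2(Y(\mathbf C);\mathbf Z)\otimes\mathbf Z/2,$$
$$S=L^\tau,\qquad S_\pm=\{x\in S\mid\sigma x=\pm x\}.$$

Let $\phi$ be an involution of a unimodular lattice $\Lambda$. A bar denotes the image of a vector or a sublattice in $\bar\Lambda=\Lambda/2\Lambda$. We write $I_\phi$ and $K_\phi$ for the image and the kernel of $1+\phi$ on $\bar\Lambda$, and set
$$r(\phi)=\operatorname{rk}\Lambda^\phi,\qquad a(\phi)=\dim I_\phi .$$
Since $1+\phi$ is self-adjoint, $I_\phi$ carries a well-defined symmetric form
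$$\langle(1+\phi)x,\,u\rangle_\phi=x\cdot u\qquad(x\in\bar\Lambda,\ u\in I_\phi).$$
We use this notation for $\theta$ on $E$ and for $\tau,\sigma,\tau\sigma$ on $L$.

**Definition 0.1.** Let $H_\pm=\bar S_\pm\cap I_\sigma$. Let $v\in\bar L$ be the vector with $x\cdot v=x\cdot\sigma x$ for all $x\in\bar L$. Then:

- $\alpha=a(\sigma)-\dim H_+-\dim H_-$;
- $\beta=\dim H^2(Y(\mathbf C);\mathbf Z/2)^\theta-\dim M^\theta$;
- $\gamma$ is the rank of the pairing $\langle\ ,\ \rangle_\sigma:H_+\times H_-\to\mathbf Z/2$;
- $\delta=0$ if $v\in H_+\cap H_-$, and $\delta=1$ otherwise;
- $n$ is the number of non-empty sets among the fixed loci $X^\sigma$ and $X^{\tau\sigma}$.

These are the invariants of [N-S], in the mod 2 description used in [N4]. In particular, $\gamma$ is their $\dim H(\sigma)_--\dim(H(\sigma)_+)^\perp\cap H(\sigma)_-$. We check the translation in Sect. 1.4.

**Theorem 0.1** (Nikulin–Sujatha). *For every real Enriques surface $Y$,*
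$$b(Y)=s_{nor}+2s_{or}-z+\gamma+\beta,\qquad\text{where }z=n-\min\{\alpha,\delta\},\tag{0–1}$$
$$b(Y)=r(\theta)-a(\theta)+1-\alpha+\delta+\beta.\tag{0–2}$$
*The pair $(\alpha,\delta)$ is $(0,0)$, $(1,0)$ or $(1,1)$. In the second case $\beta=0$, and in the third case $n=2$. Moreover, $0\le z\le2$, $0\le\gamma\le2$ and $0\le\beta\le1$.*

*Proof.* See §2.

This is Theorem 0.5 of [N-S] in the sharp form (3–5–1) of that paper. It includes their Theorems 3.4.7 and 3.5.1–3.5.3 and Proposition 3.5.4. We also recover their applications.

**Corollary 0.2.** *For every real Enriques surface, $s\le6$ and $s_{nor}\le4$.*

**Corollary 0.3.** *Suppose that $Y(\mathbf R)\ne\emptyset$. The number $b(Y)$ vanishes exactly when $Y(\mathbf R)$ is connected and non-orientable and $r(\theta)=a(\theta)$. In that case ${}_2Br(Y)\cong\mathbf Z/2$.*

*Proofs.* See §3.

The proof in [N-S] has three difficult parts. They are replaced here as follows.

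1. There, $a(\sigma)$ and $a(\tau\sigma)$ are compared by gluing the discriminant groups of four eigenlattices. Here we compute the radical of one form, $\langle\ ,\ \rangle_\sigma+\langle\ ,\ \rangle_\tau$ on $I_\sigma\cap I_\tau$ (Lemma 2.1).
2. There, the bound $\alpha\le1$ and the role of $\delta$ come from Nikulin's theory [N2] and from 2-adic decompositions. Here both are read off from a subspace $W$ of a plane over $\mathbf Z/2$ which satisfies $W^\perp\subset W$ (Lemma 2.2).
3. There, the image of $\pi^*$ mod 2 is found from the Torelli theorem, the surjectivity of the period map and the connectedness of the moduli space. Here we use the Pontryagin square. This argument is due to Lannes and appears in Beauville's paper [Be, 5.3–5.4].

The first two replacements are the contribution of this paper. The description of the radical in Lemma 2.1 is an instance of the linear algebra behind Wall's form of three Lagrangian subspaces [W]. The overall plan, which is to compute $b(Y)$ and $s_{nor}+2s_{or}$ separately and compare them, is that of [N-S]. So are the short arguments for (1–1), (1–2) and §3. Later work on real Enriques surfaces is discussed in Sect. 3.3, and none of it is used.

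## §1. Enriques surfaces and involutions modulo 2

### 1.1. Classical facts

The proof of Theorem 0.1 uses the following results.

**(A)** *Complex Enriques surfaces* ([BHPV, Ch. VIII]; see also [Be, 3.1–3.3, 5.1]). The lattice $E$ is even unimodular of signature $(1,9)$. With $U$ the hyperbolic plane, there is an identification
$$L=E\oplus E\oplus U,\qquad\tau(x,y,u)=(y,x,-u),\qquad\pi^*x=(x,x,0).$$
The holomorphic 2-form $\omega$ of $X$ satisfies $\tau^*\omega=-\omega$. We have $\operatorname{Pic}Y_{\mathbf C}\cong H^2(Y(\mathbf C);\mathbf Z)$, and its torsion is $\mathbf Z/2$, generated by the canonical class. Let $k\in M$ be the reduction of that class. Then $M$ is the hyperplane $k^\perp$ of the 12-dimensional space $H^2(Y(\mathbf C);\mathbf Z/2)$, and $y\cdot y=y\cdot k$ for all $y$ in this space.

**(B)** *Real $K3$-surfaces* ([Kh], [N1, §3.10]). Let $\phi$ be an antiholomorphic involution of $X$. If $X^\phi\ne\emptyset$, it has $1+(r(\phi)-a(\phi))/2$ components. If $X^\phi=\emptyset$, then $r(\phi)=a(\phi)=10$ and $x\cdot\phi x$ is even for all $x\in L$.

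**(C)** *The Pontryagin square* ([M-T, Ch. 2]). There is a natural operation $\mathcal P:H^2(\,\cdot\,;\mathbf Z/2)\to H^4(\,\cdot\,;\mathbf Z/4)$ whose reduction mod 2 is the cup square. It sends the reduction of an integral class $x$ to $x^2\bmod4$.

**(D)** *A case of Milgram's formula* ([M-H, Appendix 4]). An even lattice of determinant $\pm1$ or $\pm2$ has signature $0$ or $\pm1$ modulo 8. This is needed only for the bound $\gamma\le2$.

### 1.2. The real part and the Picard group

A lift $\sigma$ of $\theta$ commutes with $\tau$, and $\sigma^2\in\{1,\tau\}$. If $\sigma^*\omega=c\,\overline\omega$, then $\sigma^2$ multiplies $\omega$ by $|c|^2>0$. Hence $\sigma^2=1$. So the hypothesis on the lifts made in [N-S] always holds, as is known [M-vH, §4].

We have $\pi^{-1}Y(\mathbf R)=X^\sigma\sqcup X^{\tau\sigma}$. On each of these two surfaces a suitable multiple of $\omega$ restricts to a real area form, and $\tau$ changes its sign. Thus $\pi$ restricts to the orientation covering of $Y(\mathbf R)$, which has $s_{nor}+2s_{or}$ components.

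The involutions $\sigma$ and $\tau\sigma$ both act as $\theta$ on $S=\pi^*E$, and they are opposite on its orthogonal complement, of rank 12. Hence $r(\sigma)+r(\tau\sigma)=2r(\theta)+12$, and (B) gives
$$s_{nor}+2s_{or}-n=r(\theta)+6-\tfrac12\bigl(a(\sigma)+a(\tau\sigma)\bigr).\tag{1–1}$$

The Galois action on $\operatorname{Pic}Y_{\mathbf C}$ corresponds to $-\theta$ on cohomology. So $(\operatorname{Pic}Y_{\mathbf C})^\theta\cong\mathbf Z^{10-r(\theta)}\oplus\mathbf Z/2$, and
$$b(Y)=\dim M^\theta+\beta+r(\theta)-10.\tag{1–2}$$
Here $0\le\beta\le1$, since $M$ is a hyperplane.

### 1.3. One involution

From now on $\perp$ refers to the intersection form mod 2. The next lemma is standard.

**Lemma 1.1.** *Let $\phi$ be an involution of a unimodular lattice $\Lambda$, with eigenlattices $\Lambda^\pm$.*

(a) *$K_\phi=I_\phi^\perp=\bar\Lambda^++\bar\Lambda^-$ and $I_\phi=\bar\Lambda^+\cap\bar\Lambda^-$. The radical of the form on $\bar\Lambda^\pm$ is $I_\phi$.*

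(b) *If $u\in\Lambda^\pm$ and $\bar u\in I_\phi$, then $u=x\pm\phi x$ for some $x\in\Lambda$. For two such vectors $u,u'$ in the same eigenlattice, $\langle\bar u,\bar u'\rangle_\phi=\frac12\,u\cdot u'\bmod2$.*

(c) *The map $\frac12(x\pm\phi x)\mapsto(1+\phi)\bar x$ is an isomorphism $(\Lambda^\pm)^*/\Lambda^\pm\to I_\phi$.*

*Proof.* (a) Self-adjointness gives $K_\phi=I_\phi^\perp$. If $\bar x\in K_\phi$, then $x=\frac12(x+\phi x)+\frac12(x-\phi x)$ lies in $\Lambda^++\Lambda^-$, and the converse is clear. The spaces $\bar\Lambda^+$ and $\bar\Lambda^-$ are orthogonal and have complementary dimensions, so each is the annihilator of the other. The rest follows by taking annihilators.

(b) Write $u=y\pm\phi y+2w$. Then $w\in\Lambda^\pm$, and $x=y+w$ works. Consequently $u\cdot u'=2x\cdot u'$.

(c) By unimodularity, $x\mapsto\frac12(x\pm\phi x)$ maps $\Lambda$ onto $(\Lambda^\pm)^*$. The image of $x$ lies in $\Lambda^\pm$ exactly when $(1+\phi)\bar x=0$. ∎

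By (A), we have $I_\tau=\bar S$ and $K_\tau=\bar S\oplus\bar U$. The map $\pi^*$ identifies $\bar E$, its intersection form and $\theta$ with $I_\tau$, the form $\langle\ ,\ \rangle_\tau$ and $\sigma$. So Lemma 1.1(a), applied to $E$, gives
$$I_\tau\cap K_\sigma=\bar S_++\bar S_-,\qquad\text{of dimension }10-a(\theta).\tag{1–3}$$
It also gives $\bar S_+\cap\bar S_-=(1+\sigma)I_\tau$. This space lies in $I_\sigma$, so
$$H_+\cap H_-=\bar S_+\cap\bar S_-=(1+\sigma)(1+\tau)\bar L,\qquad\text{of dimension }a(\theta).\tag{1–4}$$

### 1.4. Comparison with the definitions of [N-S]

This subsection serves only to identify Theorem 0.1 with the original statement.

Lemma 1.1(c) identifies the discriminant group $A_{q(\sigma)}$ of [N-S] with $I_\sigma$. Its bilinear form $\frac14(x+\sigma x)\cdot(y+\sigma y)=\frac12x\cdot(y+\sigma y)$ becomes $\frac12\langle\ ,\ \rangle_\sigma$, and its characteristic element becomes $v$. The gluing subgroup $H(\sigma)_\pm$ consists of the classes of those $x\in L$ for which $x\pm\sigma x\in S_\pm$. By Lemma 1.1(b), it becomes $H_\pm$.

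The invariants $\delta_{\sigma L^{\tau,\sigma}}$ and $\delta_{\sigma L^\tau_\sigma}$ of [N-S] correspond to the signs $+$ and $-$. Each vanishes exactly when $v$ lies in $H_\pm$ and is characteristic for the discriminant bilinear form on $\frac12S_\pm/S_\pm\cong\bar S_\pm$. That form is $\frac12\langle\ ,\ \rangle_\tau$. It is alternating because $E$ is even, so its characteristic elements make up its radical $\bar S_+\cap\bar S_-$. By (1–4), both invariants equal $\delta$.

## §2. Calculation of $b(Y)$ in the mod 2 cohomology of $X$

### 2.1. The common image and the common kernel

Put
$$H=I_\sigma\cap I_\tau,\qquad K=K_\sigma\cap K_\tau=(I_\sigma+I_\tau)^\perp .$$
Then $H=H_++H_-$. Indeed, by (1–3), any $h\in H$ can be written as $h_++h_-$ with $h_\pm\in\bar S_\pm$. Let $L^\pm$ be the eigenlattices of $\sigma$. Since $h\in I_\sigma=\bar L^+\cap\bar L^-$, the vector $h_+=h+h_-$ lies in both $\bar L^+$ and $\bar L^-$. So $h_+\in I_\sigma$, and hence $h_-\in I_\sigma$.

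From (1–4) and the definition of $\alpha$ we now get
$$\dim H=a(\sigma)-a(\theta)-\alpha,\qquad\dim K=22-a(\sigma)-10+\dim H=12-a(\theta)-\alpha.\tag{2–1}$$

### 2.2. The number $s_{nor}+2s_{or}$

**Lemma 2.1.** *The form $B=\langle\ ,\ \rangle_\sigma+\langle\ ,\ \rangle_\tau$ on $H$ has rank $2\gamma$, and its radical is isomorphic to $K_{\tau\sigma}/K$.*

*Proof.* By Lemma 1.1(b), the two summands of $B$ agree on $H_+$ and agree on $H_-$. So $B$ vanishes on each of these spaces. The second summand vanishes on $H_+\times H_-$, because $S_+$ is orthogonal to $S_-$. Thus the pull-back of $B$ along the surjection $H_+\oplus H_-\to H$ has matrix
$$\begin{pmatrix}0&C\\ C^t&0\end{pmatrix},\qquad\operatorname{rk}C=\gamma .$$
This gives the rank.

Let $h=(1+\sigma)x=(1+\tau)y$ be an element of $H$. Then $B(h,h')=(x+y)\cdot h'$. So $h$ is in the radical if and only if $x+y\in H^\perp=K_\sigma+K_\tau$, that is, if and only if $x$ and $y$ can be chosen equal. The equation $(1+\sigma)x=(1+\tau)x$ means that $x\in K_{\tau\sigma}$. Hence $1+\sigma$ maps $K_{\tau\sigma}$ onto the radical, with kernel $K$. ∎

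The lemma gives $22-a(\tau\sigma)=\dim K+\dim H-2\gamma$. By (2–1), this reads
$$a(\sigma)+a(\tau\sigma)=10+2a(\theta)+2\alpha+2\gamma .$$
Substituting in (1–1), we obtain
$$s_{nor}+2s_{or}-n+\gamma=r(\theta)-a(\theta)+1-\alpha.\tag{2–2}$$

### 2.3. A subspace of the plane $K_\tau/I_\tau$

The quadratic form $q(\bar x)=\frac12x^2\bmod2$ and the intersection form on $\bar L$ descend to the plane
$$P=K_\tau/I_\tau=\bar U .$$
This plane has exactly one vector $f$ with $q(f)=1$. Let $W\subset P$ be the image of $K$. Put $e=1$ if $f\in W$, and $e=0$ otherwise.

**Lemma 2.2.** *We have $\dim W=2-\alpha$ and $W^\perp\subset W$. Moreover, $\delta=1$ if and only if $f\in W^\perp$.*

*Proof.* The kernel of $K\to W$ is $I_\tau\cap K_\sigma$, so the dimension of $W$ follows from (1–3) and (2–1).

Put $J=I_\sigma\cap K_\tau$. Since $I_\tau\subset K_\tau$,
$$K^\perp\cap K_\tau=(I_\sigma+I_\tau)\cap K_\tau=J+I_\tau .$$
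So $W^\perp$ is the image of $J$. As $J\subset K$, we get $W^\perp\subset W$.

The operator $N=(1+\tau)(1+\sigma)$ on $\bar L$ is self-adjoint. By (1–4), $\delta=0$ means that $v\in\operatorname{Im}N=(\operatorname{Ker}N)^\perp$. Now
$$v\cdot x=x\cdot\sigma x=q\bigl((1+\sigma)x\bigr),\qquad(1+\sigma)\operatorname{Ker}N=J .$$
Therefore $\delta=0$ if and only if $q$ vanishes on $J$, that is, $f\notin W^\perp$. ∎

In particular $W\neq0$. A line in $P$ is its own annihilator, so there are three cases.

| $W$ | $\alpha$ | $\delta$ | $e$ |
|---|---|---|---|
| the plane $P$ | 0 | 0 | 1 |
| a line not containing $f$ | 1 | 0 | 0 |
| the line $\{0,f\}$ | 1 | 1 | 1 |

In each of them,
$$e=1-\alpha+\delta,\qquad\min\{\alpha,\delta\}=\delta.\tag{2–3}$$

**Lemma 2.3.** *We have $\dim M^\theta=10-a(\theta)+e$. If $e=0$, then $\beta=0$.*

*Proof.* The map $\pi^*:H^2(Y(\mathbf C);\mathbf Z/2)\to K_\tau$ sends $M$ onto $I_\tau$, and its kernel on $M$ is $\{0,k\}$. Let $y\notin M$, so that $y\cdot y=1$, and let $x\in L$ lift $\pi^*y$. Following Lannes, we use (C) and $\deg\pi=2$ to get
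$$x^2\equiv\mathcal P(\pi^*y)[X]\equiv2\,\mathcal P(y)[Y(\mathbf C)]\equiv2\pmod4 .$$
So $\pi^*y$ represents $f$. Hence $\pi^*$ identifies $H^2(Y(\mathbf C);\mathbf Z/2)/\{0,k\}$ equivariantly with the preimage $F\subset K_\tau$ of $\{0,f\}$.

By Poincaré duality, $M=k^\perp$ is equivariantly dual to $F$. An operator and its transpose have fixed spaces of equal dimension. Thus, by (1–3),
$$\dim M^\theta=\dim(F\cap K)=10-a(\theta)+e .$$
If $\beta=1$, the class $y\notin M$ can be chosen $\theta$-invariant. Then $\pi^*y\in K$, so $e=1$. ∎

### 2.4. Proof of Theorem 0.1

By (1–2) and Lemma 2.3,
$$b(Y)=r(\theta)-a(\theta)+e+\beta.\tag{2–4}$$
By (2–3), this is (0–2). Substituting (2–2) in (0–2) gives (0–1).

The table lists the pairs $(\alpha,\delta)$, and Lemma 2.3 gives $\beta=0$ for the pair $(1,0)$.

The space $K$ does not change when $\sigma$ is replaced by $\tau\sigma$. By the table, neither does $\delta$. If $n<2$, we may therefore assume that $X^\sigma=\emptyset$. Then $v=0$ by (B), and $\delta=0$. So $\delta=1$ forces $n=2$. It follows that $0\le z\le2$, and that $z\ge1$ when $Y(\mathbf R)\ne\emptyset$.

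It remains to bound $\gamma$. Write $r=r(\theta)$ and $a=a(\theta)$. The pairing $H_+\times H_-\to\mathbf Z/2$ is the restriction of $B$, and $B$ vanishes on $H_+$ and on $H_-$. So $H_+\cap H_-$ lies in both kernels of the pairing, and
$$\gamma\le\min\{r-a,\ 10-r-a\}.\tag{2–5}$$
Both numbers on the right are even, because the spaces $\bar E^\pm/I_\theta$ carry non-degenerate alternating forms. If $\gamma\ge3$, both are at least 4, so $a\le1$ and $4\le r\le6$.

The even lattice $E^\theta$ is orthogonal to the class of a real ample divisor, so it is negative definite, of signature $-r$. By Lemma 1.1(c), its determinant is $\pm2^a$. This contradicts (D). Hence $\gamma\le2$. ∎

## §3. The Brauer group and the number of real components

### 3.1. Two properties of $b(Y)$

For completeness we recall the arguments of [N-S, §§1–2].

Suppose that $Y(\mathbf R)\ne\emptyset$. Then $\operatorname{Pic}Y=(\operatorname{Pic}Y_{\mathbf C})^\theta$, and the Kummer sequence gives
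$$\dim{}_2Br(Y)=\dim H^2_{et}(Y;\mathbf Z/2)-\dim\operatorname{Pic}Y/2\operatorname{Pic}Y .$$
Consider the Hochschild–Serre spectral sequence $E_2^{p,q}=H^p(G;H^q(Y(\mathbf C);\mathbf Z/2))$, where $G=\{1,\theta\}$. A real point splits off its bottom row. So $E_2^{2,0}$ and $E_2^{1,1}$, each of dimension 1, survive, and $E_\infty^{0,2}$ is the kernel of
$$d_2:H^2(Y(\mathbf C);\mathbf Z/2)^\theta\to E_2^{2,1}\cong\mathbf Z/2 .$$
Put $\epsilon=1$ if this map is zero, and $\epsilon=0$ otherwise. Together with Theorem 0.1, we get
$$\dim{}_2Br(Y)=b(Y)+\epsilon=s_{nor}+2s_{or}-z+\gamma+\beta+\epsilon.\tag{3–1}$$

Now let $Y$ be arbitrary. The Lefschetz formula gives $\chi(Y(\mathbf R))=2r(\theta)-8$. The Harnack–Thom inequality in the form of [Kr] gives
$$\dim H^*(Y(\mathbf R);\mathbf Z/2)\le\dim H^1\bigl(G;H^*(Y(\mathbf C);\mathbf Z/2)\bigr)=2\dim H^2(Y(\mathbf C);\mathbf Z/2)^\theta-8 .$$
Each component of $Y(\mathbf R)$ contributes 4 to $\chi+\dim H^*$. Adding the two relations and using (1–2), we obtain
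$$b(Y)\ge2s-2.\tag{3–2}$$

### 3.2. Geometric consequences

*Proof of Corollary 0.2.* We may assume that $Y(\mathbf R)\ne\emptyset$, so $z\ge1$. By Sect. 2.4, $r(\theta)-a(\theta)$ is even and $E^\theta$ is negative definite, so $r(\theta)\le9$. Then (2–4) gives $b(Y)\le10$, and (3–2) gives $s\le6$.

Since $s_{nor}+2s_{or}=2s-s_{nor}$, formulas (0–1) and (3–2) give
$$s_{nor}\le2-z+\gamma+\beta\le4 .$$
∎

*Proof of Corollary 0.3.* Suppose that $b(Y)=0$. Since $r(\theta)\ge a(\theta)$, formula (2–4) gives $r(\theta)=a(\theta)$. By (3–2), $s=1$. Hence $z=n=1$, and (0–1) forces $s_{or}=0$. A real point makes $Br(\mathbf R)\to Br(Y)$ injective, so (3–1) gives $\dim{}_2Br(Y)=\epsilon=1$.

Conversely, suppose that $s=s_{nor}=1$ and $r(\theta)=a(\theta)$. Then $z=1$, and $\gamma=0$ by (2–5). Formulas (0–1) and (2–4) become $b(Y)=\beta$ and $b(Y)=e+\beta$. So $e=0$, and Lemma 2.3 gives $b(Y)=\beta=0$. ∎

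### 3.3. A remark on later work

Nikulin [N3], [N4] used Theorem 0.1 to compute $s_{nor}$ when $n=2$ and to begin the topological classification of real Enriques surfaces. Degtyarev and Kharlamov [D-K1], [D-K2] completed the classification, which contains Corollary 0.2. The action of $(\mathbf Z/2)^2$ on the homology of $X$ is one of their tools as well.

Mangolte and van Hamel [M-vH, Theorem 1.3] determined the whole group $Br(Y)$ by integral equivariant homology. Their answer is in terms of $Y(\mathbf R)$ and $n$. It does not involve $\alpha$, $\gamma$ or $\delta$, so it does not by itself give (0–1). We know of no earlier proof of (0–1) other than the one in [N-S].
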